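\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dg}{^\circ}

\title{The orbit closure of the $(3,4,13)$ triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the translation surface of genus $8$ obtained by unfolding the triangle with angles $(3,4,13)\pi/20$. We show that its $GL^+(2,\R)$-orbit closure has dimension four and is defined over $\Q(\sqrt5)$, as Delecroix and R\"uth predicted from computer experiments. This orbit closure contains the unfolding of every quadrilateral with angles $(2,2,3,13)\pi/10$, and its generic point is a cover of the sphere with icosahedral monodromy, of the kind recently found by Lam. Furthermore, we determine all reflection groups for which the basic form of Lam's construction can be carried out.
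\end{abstract}

\section{Introduction}

In this paper we determine the orbit closure of an exceptional billiard table. Delecroix and R\"uth \cite{DR} found strong numerical evidence that the unfolding of the $(3,4,13)$ triangle generates a four-dimensional subvariety of the stratum $\H(12,2)$. Lam \cite{Lam} then constructed an invariant subvariety with the same numerical invariants, using the reflection group of type $H_3$. Whether the triangle lies on such a subvariety was left open \cite[Remark 1.2.4]{Lam}. We prove that it does.

The difficulty is that the triangle is not one of the covers used in the construction. We find it on the boundary of the relevant Hurwitz space, where the monodromy drops to a cyclic group. Our proofs use plumbing coordinates at that boundary, the residue theorem, and a dimension count.

\subsection{Main results}

For $\lambda\in\C-\{0,1\}$, let $(X_\lambda,\omega_\lambda)$ be the smooth projective curve and holomorphic one-form given by
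\[
w^{10}=y^7(y-1)^8(y-\lambda)^8,\qquad \omega_\lambda=\frac{dy}{w}.
\]
The genus is $8$. The form has a zero of order $12$ over $y=\infty$ and a zero of order $2$ over $y=0$. By the Schwarz--Christoffel formula, the unfolding of any quadrilateral with angles $(2,2,3,13)\pi/10$ is, up to scale, one of these surfaces with $\lambda$ real. The substitution $Y=y^2$ shows that $(X_{-1},\omega_{-1})$ is the unfolding of the triangle with angles $(3,4,13)\pi/20$.

\begin{thm}\label{thm:main}
Let $\M\subset\H(12,2)$ be the $GL^+(2,\R)$-orbit closure of the unfolding of the $(3,4,13)$ triangle.
\begin{enumerate}[(1)]
\item $\M$ has complex dimension $4$, rank $2$, no rel, and field of definition $\Q(\sqrt5)$.
\item $\M$ contains $(X_\lambda,\omega_\lambda)$ for every $\lambda$. It is the orbit closure of this surface for all but countably many $\lambda$.
\item A generic surface in $\M$ is a degree $12$ cover of $\P^1$ whose monodromy group is the full symmetry group of the icosahedron. The local monodromy is a reflection at seven branch points, and has order $10$ at the remaining one.
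\end{enumerate}
\end{thm}

Thus $(2,2,3,13)$ joins the six types of quadrilaterals that Eskin, McMullen, Mukamel and Wright \cite{EMMW} showed to generate exceptional orbit closures of dimension four.

\begin{rmk}
The covers in (3) have the branching of those in \cite[Theorem 1.2.3 and Table 1]{Lam}. We show that $\M$ is an irreducible component of the closure of the locus of all such covers carrying a suitable one-form (\Cref{defn:ico}). We do not prove that this locus has only one component. Our argument does not rely on the existence theorem of \cite{Lam}.
\end{rmk}

\subsection{Other reflection groups}

Lam observed that the examples of \cite{MMW,EMMW,Lam} all follow one pattern, and suggested that it might yield more \cite[Section 1.9]{Lam}. Here is the pattern in its basic form; the terms are explained in \Cref{sec:covers}.

Let $W$ be an irreducible finite real reflection group of rank $k\ge2$. Take a $W$-cover of $\P^1$ whose local monodromy is a reflection at $k+4$ finite points, and an element $c$ without nonzero fixed vectors at $\infty$. Suppose that it carries a \emph{special form}. This is a nonzero one-form with values in the reflection representation that vanishes to one extra order at $\infty$. Each $W$-orbit $\Omega$ of nonzero vectors then gives a translation surface covering $\P^1$ with degree $|\Omega|$. We call $\Omega$ \emph{tight} if the zeros that are forced to occur over $\infty$ account for all zeros of this surface. Tightness is what controls the relative periods.

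\begin{thm}\label{thm:groups}
Suppose that a cover as above carries a special form, and that $\Omega$ is tight. Then one of the following holds.
\begin{enumerate}[(1)]
\item $W$ is dihedral of order $2m$, $\Omega$ is a regular $m$-gon, $c$ is a rotation by $\pm2\pi n/m$, and $(m,n)$ is one of
\[(4,3),\ (5,3),\ (6,3),\ (6,4),\ (6,5),\ (8,4),\ (8,5),\ (10,5).\]
\item $W$ has type $H_3$, $\Omega$ is the vertex set of an icosahedron, and $-c$ is a rotation by $\pm2\pi/5$.
\item $W$ has type $F_4$, $\Omega$ is proportional to an orbit of roots, and $c=-1$.
\end{enumerate}
\end{thm}

The pairs $(4,3)$ and $(6,5)$ give double covers of surfaces in $\mathcal Q(3,-1^3)$ and $\mathcal Q(5,-1)$, strata which already have dimension four. The other entries are exactly those of \cite[Table 1]{Lam}. The theorem does not address variants in which $c$ has fixed vectors or there are further zeros.

\subsection{Context}

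Orbit closures of translation surfaces are algebraic varieties, locally cut out by real linear equations in period coordinates \cite{EMM,Fil}. For a rational polygon, the orbit closure of the unfolding governs the counting of periodic billiard trajectories. It is often as large as the symmetries permit \cite{MW}, and very few exceptions of rank at least two are known. The first is the gothic locus \cite{MMW}. It belongs to a list of six examples built from dihedral covers \cite{EMMW}. Further examples of rank two have recently been constructed by Lam \cite{Lam} and by Apisa and Jia \cite{AJ}.

Deforming a surface inside a candidate orbit closure gives lower bounds for its dimension, and this can be done by computer. An upper bound requires producing an algebraic variety that contains the surface. That is the missing step which we supply for the $(3,4,13)$ triangle. The dimension criterion we use comes from \cite{MMW,EMMW}, and the idea of using $H_3$ is Lam's.

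\subsection{Idea of the proof of \Cref{thm:main}}

Pairs consisting of an icosahedral cover and a form on it have seven parameters. Three equations express that the form is special, and the expected four-dimensional solution set is linear in period coordinates. We let the seven finite branch points collide in groups of sizes $2$, $2$ and $3$. In the limit, ten of the twelve sheets make up $X_\lambda$, and the other two lie on a rational component where the form vanishes.

The limit solves the three equations, but one of them vanishes along the whole boundary divisor, so the dimension count gives no information. We divide that equation by the appropriate power of the plumbing parameter. The leading term of the quotient depends on the shape of the colliding triple, and it has a simple zero when the triple is equilateral. The dimension count then produces a four-dimensional family of honest covers converging to $X_\lambda$. Finally, two explicit cylinders show that the orbit of the triangle is not closed.

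\subsection{Outline of the paper}
\begin{itemize}
\item In \Cref{sec:covers}, we define special forms and show that a four-dimensional family of them gives an invariant subvariety.
\item In \Cref{sec:triple}, we study covers with three finite branch points, and single out the equilateral configuration.
\item In \Cref{sec:boundary}, we show that each $X_\lambda$ is a limit of special forms.
\item In \Cref{sec:cyl}, we compute the two cylinders and prove \Cref{thm:main}.
\item In \Cref{sec:groups}, we prove \Cref{thm:groups}.
\end{itemize}

\section{Reflection covers and special forms}\label{sec:covers}

\subsection{Forms with values in a representation}

Let $W$ be a finite irreducible reflection group acting on $\R^k$. Put $U=\C^k$, and extend the inner product $\langle\cdot,\cdot\rangle$ to $U$ bilinearly. Let $Z\to\P^1$ be a connected Galois cover with group $W$, and let $y$ be the coordinate on $\P^1$. A \emph{form} on this cover is an element
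\[
a\in\big(H^0(Z,K_Z)\otimes U\big)^W .
\]
Equivalently, $a$ is a multivalued holomorphic $U$-valued one-form on the complement of the branch points, with the given monodromy, whose local primitives are bounded.

Let $z$ be a local coordinate at a branch point. The component of $a$ in the $e^{2\pi i\beta}$-eigenspace of the local monodromy is a series in the terms $z^{\alpha-1}dz$, with $\alpha\in\beta+\Z$ and $\alpha>0$. We call the $\alpha$ that occur the \emph{exponents} of $a$.

If the local monodromies are $g_1,\dots,g_n$, then the Chevalley--Weil formula gives
\begin{equation}\label{eq:CW}
\dim\big(H^1(Z,\C)\otimes U\big)^W=\sum_i\operatorname{codim}U^{g_i}-2k .
\end{equation}
The representation is real, so the forms make up a subspace of half this dimension. We will also use the formula for real representations, without invariant vectors, of subgroups of $W$.

For a nonzero $\ell\in\R^k$ with orbit $\Omega$, the curve $X=Z/\operatorname{Stab}(\ell)$ covers $\P^1$ with degree $|\Omega|$. Its sheets are labeled by $\Omega$, and it carries the holomorphic one-form
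\[
\omega_a:=\langle a,\ell\rangle .
\]
The map $a\mapsto\omega_a$ is injective, since $\Omega$ spans $U$.

\begin{defn}
Suppose that the local monodromy at $\infty$ has no nonzero fixed vector. A nonzero form $a$ is \emph{special} if all its exponents at $\infty$ are greater than $1$. Equivalently, $ya$ is also a form.
\end{defn}

\subsection{Icosahedral covers}

From now until \Cref{sec:groups}, $W\cong A_5\times\{\pm1\}$ is the symmetry group of an icosahedron inscribed in the unit sphere, and $\Omega$ is its set of twelve vertices. Each reflection acts on $\Omega$ as a product of four transpositions.

Fix a vertex $e$, and let $g\in W$ be minus a rotation by $2\pi/5$ about $e$. It has order $10$, and its orbits on $\Omega$ are $\{\pm e\}$ and the other ten vertices. We have a decomposition
\[
U=L\oplus\C e\oplus\bar L,
\]
where $g$ acts on the three lines by $e^{2\pi i\cdot3/10}$, $-1$ and $e^{2\pi i\cdot7/10}$. Fix a nonzero $v\in L$. The element $g^4$ is a rotation by $2\pi/5$ about $e$, in one of the two senses, and acts on $L$ by $e^{2\pi i/5}$.

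\begin{defn}\label{defn:ico}
An \emph{icosahedral cover} is a $W$-cover whose local monodromy is a reflection at seven finite points, is conjugate to $g$ at $\infty$, and is trivial elsewhere. We let $\cA$ be the set of all $(X,\omega_a)$, where $a$ is a special form on an icosahedral cover.
\end{defn}

By \eqref{eq:CW}, an icosahedral cover has a two-dimensional space of forms. By Riemann--Hurwitz, $X$ has genus $8$. Over $\infty$ it has a point $p$ of ramification index $10$ and a point $p'$ of index $2$.

If $a$ is special, then all its exponents at $\infty$ are at least $13/10$, and those of its $e$-component are at least $3/2$. So $\omega_a$ vanishes to order at least $12$ at $p$ and at least $2$ at $p'$. Since $2\cdot8-2=14$, these are all the zeros. Hence $\cA\subset\H(12,2)$. It is a constructible set, being the image of a variety over a Hurwitz space.

\begin{lemma}\label{lem:periods}
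For each icosahedral cover there is a four-dimensional subspace $\cL\subset H^1(X,\{p,p'\};\C)$ that contains the class of $\omega_a$ for every form $a$. It is defined over $\Q(\sqrt5)$, is locally constant as the cover varies, and maps injectively to $H^1(X;\C)$.
\end{lemma}

\begin{proof}
Let $Z_\infty\subset Z$ be the fiber over $\infty$. We have $(H^0(Z_\infty)\otimes U)^W\cong U^g=0$. So the map
\[
\big(H^1(Z,Z_\infty)\otimes U\big)^W\to\big(H^1(Z)\otimes U\big)^W
\]
is an isomorphism, and both sides have dimension $4$ by \eqref{eq:CW}. Pairing with the vertex $e$ embeds the two sides in $H^1(X,\{p,p'\})$ and $H^1(X)$ respectively. Let $\cL$ be the image of the left side. The construction is topological, and both $U$ and the line through $e$ are defined over $\Q(\sqrt5)$.
\end{proof}

\begin{lemma}\label{lem:finite}
Consider a connected holomorphic family of icosahedral covers with special forms, along which $(X,\omega_a)$ is constant. Then the configuration of branch points is constant up to affine maps of $\C$.
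\end{lemma}

\begin{proof}
The space $\cL$ is constant in the family. Since it is real and four-dimensional, the holomorphic classes in it form a space of dimension at most $2$. They are therefore spanned by $\omega_a$ and $y\omega_a$. So the function $y$ on $X$ is constant in the family up to affine maps.
\end{proof}

The following is a case of the criterion used in \cite{MMW,EMMW}. Closures are taken in the stratum.

\begin{prop}\label{prop:criterion}
We have $\dim\cA\le4$. Every four-dimensional irreducible component of $\overline\cA$ is $GL^+(2,\R)$-invariant, has rank $2$, and has no rel.
\end{prop}

\begin{proof}
By \Cref{lem:periods}, in period coordinates $\cA$ lies in a countable union of four-dimensional subspaces $\cL$. This gives the bound. It also shows that near a generic point $q$, a four-dimensional component $\M$ is an open subset of one such $\cL$.

Since $\cL$ is defined over $\R$, we have $Aq\in\M$ for all $A\in GL^+(2,\R)$ near the identity. The orbit map is real-analytic, the group is connected, and $\M$ is a closed analytic set. So the whole orbit of $q$ lies in $\M$. Generic points are dense, so $\M$ is invariant. The rank and rel are read off from \Cref{lem:periods}.
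\end{proof}

\section{Three colliding branch points}\label{sec:triple}

The goal of this section is \Cref{prop:sigma}. It will tell us which shape a triple of colliding branch points must have.

\subsection{The equilateral cover}

The element $c:=g^7$ satisfies $c^3=g$, and acts on $L$, $\C e$, $\bar L$ by $e^{2\pi i/10}$, $-1$, $e^{-2\pi i/10}$. It is a Coxeter element of $W$. Thus $c=s\rho$, where $s$ is a simple reflection and $\rho$ is the product of the other two, which we may take to have order $3$.

Consider the cover of the $Y$-line with monodromy $s$ around $1$ and $\rho$ around $0$, and with monodromy $c$ along a large counterclockwise circle. Pull it back by $Y=y^3$. The result is branched at $\infty$ and at the cube roots of unity. The finite local monodromies are the reflections $s$, $\rho s\rho^{-1}$, $\rho^2s\rho^{-2}$, whose product is $c^3=g$.

These three reflections generate $W$. Indeed, the group $G$ that they generate contains $g$ and is normalized by $\rho$. If $G$ were not transitive on $\Omega$, then $\{\pm e\}$ would be its only orbit of size two, and would be preserved by $\rho$. But the stabilizer of $\{\pm e\}$ has order $20$. So $G$ is transitive and contains $g^5=-1$. Its order is divisible by $60$, and $A_5$ has no subgroup of order $30$, so $G=W$.

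We now allow the branch points $\mathbf y=(y_1,y_2,y_3)$ to move slightly away from the cube roots of unity. We refer to the resulting covers as \emph{triple covers}.

\subsection{Sections with prescribed growth}

A \emph{section} of a triple cover is a multivalued holomorphic $U$-valued function with the given monodromy, which is bounded near each $y_i$. For $|y|>2$ it has an expansion $\sum u_\alpha y^\alpha$. Here $u_\alpha$ lies in $L$, $\C e$ or $\bar L$ according as $\alpha$ is congruent to $3/10$, $1/2$ or $7/10$ modulo $\Z$, and no other exponents occur.

A section defined on all of $\C$ that tends to zero at $\infty$ vanishes, by the maximum principle on $Z$. The right side of \eqref{eq:CW} is $3+3-6=0$, so $(H^1(Z,\mathcal O)\otimes U)^W=0$. Hence the terms with $\alpha>0$ can be prescribed to be any finite sum, and they determine the section. Let $f$ and $h$ be the sections with
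\[
f=v\,y^{3/10}+\sum_{\alpha<0}f_\alpha y^\alpha,\qquad
h=e\,y^{1/2}+\sum_{\alpha<0}h_\alpha y^\alpha .
\]
They depend holomorphically on $\mathbf y$. Define
\[
\sigma(\mathbf y):=\langle f_{-1/2},e\rangle .
\]

\begin{lemma}\label{lem:recip}
If $u=\sum u_\alpha y^\alpha$ is a section defined on the disk $|y|<3$, then
\[
\langle u_{-1/2},e\rangle=2\sum_{\alpha>0}\alpha\,\langle u_\alpha,h_{-\alpha}\rangle .
\]
In particular $\sigma=\frac35\langle v,h_{-3/10}\rangle$.
\end{lemma}

\begin{proof}
The one-form $\langle u,dh\rangle$ is single-valued. At $y_i$, the components of $u$ and $h$ along the mirror are holomorphic. Their components normal to the mirror are $(y-y_i)^{1/2}$ times holomorphic functions. So $\langle u,dh\rangle$ is holomorphic on the disk, and its integral over $|y|=5/2$ vanishes. This is the stated identity. For the last claim take $u=f$.
\end{proof}

\begin{prop}\label{prop:sigma}
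At the equilateral configuration we have $\sigma=0$, and $\partial\sigma/\partial y_j\ne0$ for some $j$.
\end{prop}

\begin{proof}
For the cover of the $Y$-line, the right side of \eqref{eq:CW} is $1+2+3-6=0$. So it too has a section whose only growing term is $vY^{1/10}$. By uniqueness, the pullback of this section is $f$. Its $e$-component involves only the powers $Y^{-1/2-n}=y^{-3/2-3n}$ with $n\ge0$. Hence $\sigma=0$.

Let $A_i$ and $B_i$ be the coefficients of $(y-y_i)^{1/2}$ in the components of $f$ and $h$ along a unit normal to the mirror at $y_i$. If all $A_i$ vanished, then $df/dy$ would be a nonzero section tending to zero at $\infty$, which is impossible. Since $f$ is a pullback, it follows that all three $A_i$ are nonzero. The same argument applied to $dh/dy$ shows that $B_j\ne0$ for some $j$.

Put $\dot f=\partial f/\partial y_j$. It has no growing terms at $\infty$, and it is bounded except at $y_j$. There its normal component begins with $-\frac12A_j(y-y_j)^{-1/2}$. Thus the only finite pole of the rational one-form $\langle\dot f,dh\rangle$ is at $y_j$, with residue $-A_jB_j/4$. At large $y$, the coefficient of $dy/y$ in this form is $\frac12\,\partial\sigma/\partial y_j$. So $\partial\sigma/\partial y_j=-A_jB_j/2\ne0$.
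\end{proof}

\section{Cyclic surfaces as limits of special forms}\label{sec:boundary}

In this section we prove the following.

\begin{prop}\label{prop:limit}
For each $\lambda\in\C-\{0,1\}$, the surface $(X_\lambda,\omega_\lambda)$ lies on a four-dimensional component of $\overline\cA$. This component has field of definition $\Q(\sqrt5)$.
\end{prop}

\subsection{A chart at the boundary}

Write $g^4=s's''$, where $s'$ and $s''$ are reflections fixing $e$. Let $j$ be as in \Cref{prop:sigma}. We let $y_j$ vary near its equilateral value, and keep the other two $y_i$ fixed. Consider the covers with finite branch points
\[
1\pm t_1,\qquad x\pm t_2,\qquad ty_1,\ ty_2,\ ty_3,
\]
where $t_1,t_2,t$ are small and $x$ is near $\lambda$. Each of the two pairs has monodromy $(s',s'')$. The triple has the monodromy of \Cref{sec:triple}. The product of all seven reflections is $g^9$, so the local monodromy at $\infty$ is $g$. These are icosahedral covers.

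Put $t=\tau^{10}$ and $t_i=\tau_i^5$. The covers extend, by plumbing, to a flat family of admissible $W$-covers $\mathcal Z\to\Delta$, where $\Delta$ is a polydisk with coordinates $(\tau,\tau_1,\tau_2,x,y_j)$; see \cite{ACV}. When one of $\tau,\tau_1,\tau_2$ vanishes, the corresponding branch points lie on an additional sphere attached to the $y$-sphere. We call the $y$-sphere the \emph{outer} component. The center of $\Delta$ is the point $o$ where $\tau=\tau_1=\tau_2=0$, $x=\lambda$, and the triple is equilateral.

Let $\cV\to\Delta$ be the bundle of $W$-invariant $U$-valued sections of the relative dualizing sheaf. It is a holomorphic vector bundle of rank $2$, so its total space has dimension $7$. Over $o$, the outer component has local monodromies $g,g^4,g^4,g$ at $0,1,\lambda,\infty$. The fiber $\cV_o$ is spanned by
\[
a_0=v\,y^{-7/10}(y-1)^{-4/5}(y-\lambda)^{-4/5}\,dy\qquad\text{and}\qquad ya_0,
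\]
both extended by zero to the other components.

Now pass to the family of degree $12$ covers. Over $o$, the ten sheets labeled by $\Omega-\{\pm e\}$ form a copy of $X_\lambda$ over the outer component. Its genus is already $8$, so the remaining components form trees of rational curves. After contracting these trees and shrinking $\Delta$, we have a family of smooth curves. The forms $\omega_a$ give a holomorphic map
\[
\Phi:\cV\to\Omega\mathcal M_8
\]
to the Hodge bundle. Since $v$ is not orthogonal to any vertex other than $\pm e$, we can scale $v$ so that $\Phi(a_0)=(X_\lambda,\omega_\lambda)$.

\subsection{The three equations}

Near $\infty$, the primitive of $a\in\cV$ that vanishes at $\infty$ has terms $y^{-3/10}$, $y^{-1/2}$ and $y^{-7/10}$, with coefficients in $L$, $\C e$ and $\bar L$. All other terms are $O(y^{-13/10})$. The three coefficients define holomorphic functions
\[
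\varphi_L,\quad\varphi_e,\quad\varphi_{\bar L}
\]
on $\cV$, linear on the fibers. When $\tau\tau_1\tau_2\ne0$, a nonzero form is special exactly when all three vanish. They all vanish at $a_0$, whose exponent at $\infty$ is $13/10$.

\begin{lemma}\label{lem:divide}
We have $\varphi_e=\tau^8\psi$, where $\psi$ is holomorphic on $\cV$. Near $a_0$, the restriction of $\psi$ to $\{\tau=0\}$ is $\sigma(\mathbf y)$ times a nowhere vanishing function.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$. On the annulus $2|t|<|y|<\delta$, the form $a$ has a unique primitive of the shape
\[
u=\sum_\alpha u_\alpha y^\alpha,\qquad \alpha\in\{\tfrac3{10},\tfrac12,\tfrac7{10}\}+\Z .
\]
For $\alpha>0$ the coefficient $u_\alpha$ is given by an integral over $|y|=\delta/2$. It is therefore holomorphic on all of $\cV$, and locally bounded by a constant times $(2/\delta)^\alpha$.

The four reflections outside the triple fix $e$. So $y^{1/2}\langle a,e\rangle$ is single-valued and holomorphic on the whole region $2|t|<|y|<\infty$. Its expansions on the annulus and at $\infty$ are then the same Laurent series. It follows that
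\[
\varphi_e=\langle u_{-1/2},e\rangle .
\]

Suppose that $t\ne0$. We claim that $u$ extends to a section over the disk $|y|<\delta$. A primitive of $a$ on the disk has affine monodromy, generated by three affine reflections. The normals of their mirrors are linearly independent, since their linear parts generate $W$. So the mirrors have a common point. Subtracting it gives a primitive with linear monodromy, which must equal $u$ because $U^g=0$.

Now apply \Cref{lem:recip} to the section $u(ty)$ of the triple cover. We obtain
\[
t^{-1/2}\langle u_{-1/2},e\rangle=2\sum_{\alpha>0}\alpha\,t^\alpha\langle u_\alpha,h_{-\alpha}\rangle .
\]
That is, $\varphi_e=\tau^8\psi$ with
\[
\psi=2\sum_{\alpha\ge3/10}\alpha\,\tau^{10\alpha-3}\langle u_\alpha,h_{-\alpha}\rangle .
\]
Since $|h_{-\alpha}|=O(2^\alpha)$, this series converges locally uniformly for small $\tau$, including $\tau=0$. Write $u_{3/10}=\mu v$. On $\{\tau=0\}$ we get $\psi=\frac35\mu\langle v,h_{-3/10}\rangle=\mu\sigma$. Finally $\mu(a_0)\ne0$, because $a_0$ has exponent $3/10$ at $y=0$.
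\end{proof}

We replace $\varphi_e$ by $\psi$, and consider the germ at $a_0$ of the analytic set
\[
S:=\{\varphi_L=\varphi_{\bar L}=\psi=0\}\subset\cV .
\]
It contains $a_0$ by \Cref{prop:sigma}. Each of its components has dimension at least $7-3=4$.

\subsection{No component lies in the boundary}

\begin{lemma}\label{lem:bdry}
The germ $S\cap\{\tau=0\}$ has dimension at most $3$. For $i=1,2$, the germ $S\cap\{\tau=\tau_i=0\}$ has dimension at most $2$.
\end{lemma}

\begin{proof}
By \Cref{prop:sigma} and \Cref{lem:divide}, on $\{\tau=0\}$ the equation $\psi=0$ says that the triple is equilateral. Also $\varphi_L(ya_0)\ne0$, so $\{\varphi_L=0\}$ is a line subbundle of $\cV$. Thus
\[
T:=\{\tau=\psi=\varphi_L=0\}
\]
is a smooth germ of dimension $4$, on which $\tau_1$ and $\tau_2$ are coordinates. It suffices to show that $\varphi_{\bar L}$ does not vanish identically on $T\cap\{\tau_i=0\}$. The two cases are alike, so take $i=1$.

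For $\tau=\tau_1=0$ and $\tau_2\neq0$, the outer component has local monodromies
\begin{equation}\label{eq:dihedral}
(g,\ g^4,\ s',\ s'',\ g),
\end{equation}
the last being at $\infty$. They preserve the plane $P=L\oplus\bar L$. By \eqref{eq:CW} the outer component has a two-dimensional space of $P$-valued forms. Extended by zero, these make up the fiber of $\cV$.

Suppose that $\varphi_{\bar L}$ vanishes on $T\cap\{\tau_1=0\}$. Then an open set of covers of type \eqref{eq:dihedral} carry a special $P$-valued form. This condition is the vanishing of the determinant of a map between bundles of rank two. It therefore holds on the whole connected component of their Hurwitz space, and on all admissible covers in its closure.

Apply a full twist to the second and third branch points. This conjugates $g^4$ and $s'$ by the reflection $g^4s'$, so it replaces $g^4$ by $g^{-4}$. The product of the middle three entries is still $g^8$. Hence the product of the two reflections becomes $g^{12}=g^2$. Now let their branch points collide. The outer component of the limit has local monodromies $(g,g^{-4},g^2,g)$. The smallest positive exponents at these four points are
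\[
\big(\tfrac3{10},\tfrac45,\tfrac35,\tfrac3{10}\big)\ \text{ on }L,\qquad
\big(\tfrac7{10},\tfrac15,\tfrac25,\tfrac7{10}\big)\ \text{ on }\bar L .
\]
Each list sums to $2$. So each line carries exactly one form up to scale, and it has precisely these exponents. The two forms span the fiber of the rank two bundle. No nonzero combination of them is special, a contradiction.
\end{proof}

\begin{proof}[Proof of \Cref{prop:limit}]
Let $S_0$ be an irreducible component of the germ $S$. Intersecting with $\{\tau=0\}$ lowers its dimension by at most one. So \Cref{lem:bdry} shows that $\dim S_0=4$, and that none of $\tau,\tau_1,\tau_2$ vanishes identically on $S_0$.

The dense open subset of $S_0$ where $\tau\tau_1\tau_2\ne0$ consists of special forms on icosahedral covers. There the branch points, up to affine maps, determine the point of $\Delta$ up to finitely many choices. By \Cref{lem:finite}, $\Phi$ has discrete fibers on this subset. Its image is thus a four-dimensional subset of $\cA$, with $(X_\lambda,\omega_\lambda)$ in its closure. This gives the required component.

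The spaces $\cL$ along $S_0$ are defined over $\Q(\sqrt5)$. Their images in absolute cohomology are constant over $\Delta$. Passing to the limit at $o$, this image is spanned by $\omega_\lambda$, $y\omega_\lambda$ and their complex conjugates. It is therefore invariant under a generator of the deck group of $X_\lambda\to\P^1$, which acts on it with only two of the four primitive tenth roots of unity as eigenvalues. Such a subspace is not defined over $\Q$.
\end{proof}

\section{The orbit of the triangle}\label{sec:cyl}

It remains to show that the triangle does not generate something smaller. This is also visible in the computations of \cite{DR}; we give a proof that can be checked by hand.

\subsection{Two cylinders}

\begin{lemma}\label{lem:cyl}
The unfolding of the $(3,4,13)$ triangle has two parallel cylinders whose moduli have ratio $(5+\sqrt5)/2$.
\end{lemma}

\begin{proof}
Call the vertices with angles $27\dg$, $36\dg$, $117\dg$ respectively $A$, $O$, $C$, and scale so that $|AC|=1$. The points over $A$ and $C$ are the zeros of the one-form. Ten triangles around $O$ form a five-pointed star, and the unfolding consists of four such stars.

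We measure angles in degrees. Rotate the surface so that the twenty tips $A_\theta$ point in the directions $\theta\in9+18\Z$. Two tips belong to the same star when their labels agree modulo $72$. Going counterclockwise around a star, an edge $I_\theta$ arrives at $A_\theta$ in direction $\theta+27$, and an edge $J_\theta$ leaves it in direction $\theta+153$. The edge $J_\theta$ is glued to $I_{\theta-54}$.

Adding edge vectors gives
\begin{align*}
A_9-A_{153}&=(1+\cos18\dg+\cos54\dg+\cos72\dg,\ -t_0),& t_0&:=\sin72\dg-\tfrac12\approx0.451,\\
A_{45}-A_{117}&=(\cos18\dg+\cos36\dg,\ t_1-1),& t_1&:=1+\sin18\dg-\sin36\dg\approx0.721,\\
A_{117}-A_{189}&=(\cos36\dg,\ 1+\sin36\dg).
\end{align*}
Put $t_2:=\sin54\dg\approx0.809$, which is the vertical extent of $I_{99}$.

For $t_0<t<t_2$, follow the horizontal line passing at depth $t$ below $A_{99}$.
\begin{itemize}
\item To the right it crosses $I_{99}=J_{153}$, then $I_9=J_{63}$, and reaches the vertical edge $I_{63}$.
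\item To the left it crosses $J_{99}=I_{45}$. If $t<t_1$, it then reaches the vertical edge $J_{117}$. If $t>t_1$, it instead crosses $I_{189}=J_{243}$ and reaches the vertical edge $I_{243}$.
\end{itemize}
A billiard path that meets the boundary perpendicularly at both ends lifts to a closed geodesic of twice its length. The lines at depths $t_0$, $t_1$, $t_2$ each meet a zero. So we have two cylinders, with heights $t_1-t_0$ and $t_2-t_1$, and with circumferences $2l_1$ and $2l_2$, where
\[
l_1=1+2\cos18\dg+\cos36\dg+\cos54\dg+\cos72\dg,\qquad l_2=l_1+\cos36\dg .
\]

Write $\phi=(1+\sqrt5)/2$ and $u=\sin36\dg$. Then $\sin72\dg=\phi u$ and $4u^2=3-\phi=1+\phi^{-2}$. We find
\[
t_2-t_1=u-\tfrac12,\qquad t_1-t_0=2\phi^2u\,(u-\tfrac12),\qquad l_1=\phi^3(u+\tfrac12),\qquad l_2=2u\,l_1 .
\]
The ratio of the moduli is $2\phi^2u\cdot2u=\phi^2(3-\phi)=(5+\sqrt5)/2$.
\end{proof}

\subsection{Proof of \Cref{thm:main}}

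\begin{proof}[Proof of \Cref{thm:main}]
The variety $\overline\cA$ has finitely many components. So one component $\M'$ is supplied by \Cref{prop:limit} for infinitely many $\lambda$. The surfaces $(X_\lambda,\omega_\lambda)$ form an irreducible algebraic curve, so $\M'$ contains all of them. By \Cref{prop:criterion} it is invariant. It has the properties in (1) and (3).

Let $\mathcal N\subset\M'$ be an orbit closure. By \cite{EMM} it is locally linear, and its tangent space injects into absolute cohomology because $\M'$ has no rel. The image is a symplectic subspace \cite{AEM}. Hence either $\mathcal N=\M'$, or $\mathcal N$ has dimension $2$ and is a closed orbit. A surface with closed orbit has a lattice as its Veech group \cite{SW}, and parallel cylinders on it have commensurable moduli \cite{Vee}. \Cref{lem:cyl} rules this out for the triangle. So $\M=\M'$.

Finally, there are only countably many closed orbits in a stratum \cite{Wri}. The surface $X_\lambda$ has an automorphism multiplying $\omega_\lambda$ by a primitive tenth root of unity. So if its orbit is closed, it gives one of the finitely many orbifold points of the corresponding Teichm\"uller curve. Each such point accounts for finitely many $\lambda$. This proves (2).
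\end{proof}

\section{Tight orbits of reflection groups}\label{sec:groups}

In this section we prove \Cref{thm:groups}. Now $W$ is any irreducible finite real reflection group of rank $k\ge2$. The cover has local monodromies $s_1,\dots,s_{k+4},c$, the $s_i$ generate $W$, and $a$ is a special form.

\subsection{Counting zeros}

Let $\Omega$ be an orbit of nonzero vectors. For a reflection $s$, let $\kappa_\Omega(s)$ be half the proportion of $\Omega$ moved by $s$. Equivalently, it is half the proportion of the conjugates of $s$ that move a given $\ell\in\Omega$. Put $K_\Omega=\sum_i\kappa_\Omega(s_i)$.

For $\ell\in\Omega$, let $\alpha(\ell)$ be the least $\beta>0$ such that $\ell$ is not orthogonal to the $e^{2\pi i\beta}$-eigenspace of $c$. Since $\ell$ is real and $U^c=0$, we have $0<\alpha(\ell)\le1/2$. Let $\alpha_\Omega$ be the average of $\alpha(\ell)$ over $\Omega$.

A cycle of $c$ of length $n$ through $\ell$ gives a point of $X$ over $\infty$. Because $a$ is special, $\omega_a$ vanishes there to order at least $n(1+\alpha(\ell))-1$. These are the \emph{forced} zeros in the definition of tightness.

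\begin{lemma}\label{lem:count}
For every orbit $\Omega$ we have $K_\Omega\ge2+\alpha_\Omega$. Equality holds if and only if $\Omega$ is tight. In particular $K_\Omega\le5/2$ for a tight orbit.
\end{lemma}

\begin{proof}
Let $N=|\Omega|$, and let $m$ be the number of cycles of $c$ on $\Omega$. By Riemann--Hurwitz, the nonzero form $\omega_a$ has $-2N+NK_\Omega+(N-m)$ zeros. Of these, $N(1+\alpha_\Omega)-m$ are forced. The difference is $N(K_\Omega-2-\alpha_\Omega)$.
\end{proof}

\subsection{Proof of \Cref{thm:groups}}

\begin{proof}[Proof of \Cref{thm:groups}]
We go through the irreducible groups. The stabilizer of a vector is a proper parabolic subgroup. We write $\Phi_n$ for the $n$th cyclotomic polynomial, and take the characteristic polynomials of elements without fixed vectors from \cite{Car}.

\medskip\noindent\emph{Dihedral groups.}
A free orbit has $K_\Omega=3$, so a tight orbit is an $m$-gon. Let $2n$ be the total number of vertices fixed by the six reflections, counted with repetition. Then $K_\Omega=3-n/m$. Tightness says that $c$ rotates by $\pm2\pi(m-n)/m$, with $n<m\le2n$.

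If $m$ is odd then $n=3$, so $m=5$. If $m$ is even, then $n$ of the reflections lie in one conjugacy class and $6-n$ in the other. Both classes must occur, so $n\le5$. \Cref{lem:count} for the other $m$-gon gives $6-n\le n$. This leaves the stated list.

\medskip\noindent\emph{Classical groups of rank at least three.}
Here no special form exists. For $A_k$, an orbit of size $k+1$ has $K_\Omega=(k+4)/(k+1)<2$. For $B_k$ and $D_k$, the signed coordinate vectors have $K_\Omega\le(k+4)/k$, which is at most $2$ when $k\ge4$. Both contradict \Cref{lem:count}.

For $B_3$, let $n\ge1$ be the number of sign changes among the $s_i$. The octahedron has $K_\Omega=7/3-n/6$, which forces $n=1$. But then the cube has $K_\Omega=6/4+1/2=2$.

\medskip\noindent\emph{Types $H_4$ and $E_8$.}
A proper parabolic subgroup contains at most $15$ of the $60$ reflections, respectively $63$ of the $120$. So $K_\Omega\ge3$, respectively $K_\Omega\ge57/20$. No orbit is tight.

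\medskip\noindent\emph{Type $H_3$.}
The bound $K_\Omega\le5/2$ forces the stabilizer to contain five reflections. So $\Omega$ is an icosahedron, $K_\Omega=7/3$, and we need $\alpha_\Omega=1/3$. There are four classes of elements $c$. According as $-c$ rotates by $0$, $2\pi/3$, $2\pi/5$ or $4\pi/5$, we find $\alpha_\Omega=1/2$, $1/6$, $1/3$ or $1/6$.

\medskip\noindent\emph{Type $F_4$.}
The bound $K_\Omega\le5/2$ forces a stabilizer of type $B_3$ or $C_3$. By the symmetry of the Coxeter diagram we may take $\Omega$ to be the $24$ short roots. Short and long reflections have $\kappa_\Omega=3/8$ and $1/4$. If $n$ of the $s_i$ are short, we therefore need $\alpha_\Omega=n/8$.

Killing the long reflections gives a surjection $W\to S_3$, so $n\ge2$. If $n=2$, then $c$ maps to a $3$-cycle. The characteristic polynomial of $c$ is one of
\[
\Phi_2^4,\quad\Phi_3^2,\quad\Phi_4^2,\quad\Phi_6^2,\quad\Phi_8,\quad\Phi_{12},\quad\Phi_2^2\Phi_4,\quad\Phi_2^2\Phi_6 .
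\]
The first six give $\alpha_\Omega=\frac12,\frac13,\frac14,\frac16,\frac18,\frac1{12}$. A plane contains at most six short roots, so the last two give $\alpha_\Omega\le5/16$ and $\alpha_\Omega\le1/4$. Thus $n\ne3$.

Suppose that $n=2$. The order of $c$ is divisible by $3$, so the polynomial is $\Phi_2^2\Phi_6$ and the $(-1)$-eigenspace contains six short roots. Its orthogonal plane is spanned by long roots, and $-c$ is a product of two long reflections. Since $-1$ is also a product of long reflections, $c$ maps to the identity of $S_3$, a contradiction. Hence $n=4$ and $c=-1$.

\medskip\noindent\emph{Type $E_6$.}
The stabilizer must have type $D_5$. So $\Omega$ is an orbit of $27$ minuscule weights, $K_\Omega=20/9$, and we need $\alpha_\Omega=6/27$. The characteristic polynomial of $c$ is one of
\[
\Phi_3^3,\quad\Phi_9,\quad\Phi_3\Phi_{12},\quad\Phi_3\Phi_6^2,\quad\Phi_2^2\Phi_3\Phi_6 .
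\]
The first gives $\alpha_\Omega=1/3$. In the other cases, all but at most three weights have $\alpha(\ell)\le1/6$. For $\Phi_9$ there are no exceptions. For the next two polynomials the exceptions lie in a plane, and a plane contains at most three of the weights. In the last case $c$ is a Coxeter element of $A_5\times A_1$. The weights restrict to $A_5$ as $\epsilon_i$ or $-(\epsilon_i+\epsilon_j)$, up to an overall sign, and the exceptions are the three with $j=i+3$. Hence $27\alpha_\Omega\le24/6+3/2<6$.

\medskip\noindent\emph{Type $E_7$.}
The stabilizer must have type $E_6$. So $K_\Omega=33/14$, and we need $\alpha_\Omega=5/14$. In particular $c\ne-1$.

We claim that $c$ has an eigenvalue $e^{2\pi i\beta}$ with $0<\beta\le1/4$. Otherwise $w=-c$ has only $1$ and primitive sixth roots of unity as eigenvalues. Then $\det(1-w)=1$ on the span of the roots of the smallest parabolic subgroup containing $w$. But $1-w$ maps the weight lattice of that subgroup into its root lattice, which has index greater than one. This proves the claim.

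Let $\xi(\ell)$ be the squared length of the projection of $\ell/|\ell|$ to a real plane on which $c$ rotates by $2\pi\beta$. The only invariants of $W$ of degree at most $4$ are polynomials in $|\ell|^2$. So $\xi$ and $\xi^2$ have the same averages over $\Omega$ as over the sphere, namely $2/7$ and $8/63$. By Cauchy--Schwarz, $\xi\ne0$ on a proportion at least $(2/7)^2/(8/63)=9/14$ of $\Omega$. Therefore
\[
\alpha_\Omega\le\frac9{14}\cdot\frac14+\frac5{14}\cdot\frac12=\frac{19}{56}<\frac5{14},
\]
and no orbit is tight.
\end{proof}

\end{document}
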